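\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Directed lines in arbitrary arrays of sparse potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the binding of a directed line to a column of sparse potentials
with arbitrary positions, shapes and signs. In $(2+1)$ dimensions we prove
that the line is bound if and only if the partition function of a segment,
averaged along the column, grows exponentially with the length of the
segment. The quenched and annealed transitions therefore coincide for
stationary ergodic disorder, whatever its correlations. This gives exact
binding conditions for Markov, renewal and Poisson arrays. We then find
the arrays which bind least. In any dimension, equal spacing minimizes the
binding free energy, and so does alternation for an equal mixture of two
species. The critical line found by Newman and McKane for alternating
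point defects is shown to be the exact boundary of the region in which
every equal mixture binds. The corresponding boundary is obtained
asymptotically for all compositions.
\end{abstract}
\maketitle

\section{Introduction}

Directed lines describe wetting fronts, domain walls and flux lines in
superconductors. In each of these systems one wants to know whether an
extended defect can hold the line against thermal wandering. For a uniform
column this is an eigenvalue problem. For a column made of attractive and
repulsive pieces the answer depends on how the pieces are ordered.

Newman and McKane \cite{nm} formulated this problem in terms of sparse
potentials, which act only at discrete longitudinal positions. In $(2+1)$
dimensions they solved the alternating array of point defects (for lattice
versions see \cite{nz}). With scaled attractive and repulsive strengths
$R'$ and $S'$, their critical line is
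\begin{equation}\label{nmline}
\frac1{S'}-\frac1{R'}=2\ln 2 .
\end{equation}
They left open the cases of random strengths and random positions.

Three classes of array have since been settled in lattice and renewal
models. For any periodic array the transition is determined by a
Perron--Frobenius eigenvalue \cite{cgz}. An arbitrary array of identical
attractive defects pins the line in $(1+1)$ and $(2+1)$ dimensions exactly
when it has positive density \cite{jrv}. For independent, identically
distributed strengths, Alexander and Zygouras \cite{az} proved that the
quenched and annealed critical points agree in $(2+1)$ dimensions at all
temperatures. In other dimensions they can differ \cite{ton}. For
correlated disorder, annealed critical points are known for finite-range
correlations \cite{poisat} and for renewal sequences \cite{ccp}. Those
works prove equality with the quenched critical point only for weak
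disorder with summable correlations.

In this paper we give a necessary and sufficient condition for binding in
$(2+1)$ dimensions which requires no periodicity, no independence and no
restriction on signs. The closest earlier result is that of \cite{az},
whose proof uses independence to control a variance. Our argument needs no
decay of correlations, and the array need not be random. We also determine
how far the transition can be moved by rearranging a given set of defects.

The paper is organized as follows. Section II defines the model, and
section III establishes the binding criterion. In section IV we apply it
to random arrays. Section V identifies least binding arrays for potentials
of any shape in any dimension, and section VI treats point defects at every
composition. We close with our conclusions. Two technical estimates are
proved in the appendices. The letters $c$ and $C$ denote positive constants
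whose values may change from line to line.

\section{Formulation of the model}

The line ${\bf y}(s)\in\mathbb R^d$ starts at the origin. Without a
potential it is a Brownian path with Green function
$g({\bf x},t)=(4\pi\nu t)^{-d/2}e^{-x^2/4\nu t}$. We write $E$ for the
average over such paths, and $\langle\cdot\rangle$ for an average over
disorder. The potential is
\begin{equation}
V({\bf y},s)=\sum_{n\ge1}v_n({\bf y})\,\delta(s-\tau_n),
\end{equation}
where $0<\tau_1<\tau_2<\dots$ and $\tau_n\to\infty$. Each $v_n$ is bounded
and vanishes outside the ball $B=\{|{\bf y}|\le a\}$. At $\tau_n$ the
restricted partition function $Z({\bf x},t)$ is multiplied by
$e^{-v_n({\bf x})}$ \cite{nm}. Its normalization and growth rate are
\begin{equation}
N(t)=\int d^dx\,Z({\bf x},t)
=E\exp\Big[-\sum_{\tau_n\le t}v_n({\bf y}(\tau_n))\Big],\qquad
F=\limsup_{t\to\infty}\frac{\ln N(t)}t ,
\end{equation}
with $t$ running through the integers. The line can leave $B$ and then
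avoid it at a cost which is a power of $t$, so $F\ge0$. We call the line
{\it bound} if $F>0$. Since $\ln N$ is at most the thermal average of
$-\sum v_n$, a bound line draws an extensive energy from the column. We
refer to this as the continuum model, and we make no expansion in $a$ when
treating it.

We shall also use the point-defect model of \cite{nm}, for which $d=2$ and
$\tau_n=n$. A defect of strength $\rho_n$ has weight
$w_n=e^{\rho_n/\pi a^2}$, and we take the $\rho_n$ to be bounded. With
$l^2=4\nu$, $f_n=1/\pi l^2n$ and $R_n=\pi a^2(w_n-1)$, this model is
defined by
\begin{equation}\label{point}
\psi_n=f_n+\sum_{m=1}^{n-1}R_mf_{n-m}\psi_m,\qquad
N(t)=1+\sum_{m=1}^{t}R_m\psi_m .
\end{equation}
It describes the regime $a\ll l$. We assume that $b=a^2/l^2$ is smaller
than an absolute constant $b_0$, fixed in Appendix A.

When there are just two weights $w_+>1>w_-$, we put
\[
R'=b(w_+-1),\qquad S'=b(1-w_-),\qquad r=R'+S' .
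\]
Let the attractive defects lie at $t_1<t_2<\dots$. Then $R_m/\pi l^2$
equals $-S'$, plus $r$ at the sites $t_i$. Removing the uniform part with
a generating function turns (\ref{point}) into
\begin{equation}\label{resum}
\psi_n=\frac{G(n)}{\pi l^2}+r\sum_{t_i<n}G(n-t_i)\,\psi_{t_i},\qquad
\tilde G(z)\equiv\sum_{n\ge1}G(n)z^n=\frac{-\ln(1-z)}{1-S'\ln(1-z)} .
\end{equation}
We show in Appendix A that, for $0<S'\le b_0$, the sequence $G$ is
decreasing and log-convex, with
\begin{equation}\label{Gb}
\sum_nG(n)=\frac1{S'},\qquad
\frac{c}{n\ln^2(n+1)}\le G(n)\le\frac Cn,\qquad
G(n)-G(n+1)\le\frac C{n^2} .
\end{equation}
These constants are absolute.

The point-defect model also has a path representation. Let $K(n)$ be
$bG(n)$ evaluated at $S'=b$. This is a probability distribution, and
$[1-\sum K(n)z^n]^{-1}=1-b\ln(1-z)$. A renewal process of `contacts' with
spacing law $K$ therefore visits $n$ with probability $b/n$. Expanding
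$w_n=1+(w_n-1)$ shows that $N(t)$ is the average of the product of $w_n$
over the contacts in $(0,t]$. The part of this average in which $t$ is a
contact is $\pi a^2w_t\psi_t$. Decomposing on the last contact gives
\begin{equation}\label{Npsi}
c\,\psi_t\le N(t)\le1+C\sum_{n\le t}\psi_n .
\end{equation}

\section{General criterion for binding}

In this section $d=2$, and we treat both models together. Let $N_i(m)$ be
$N(m)$ computed for the segment $(i,i+m]$ of the array, with the line
started at the origin at $s=i$. Let $M_i(m)$ be the sum of $\sup|v_n|$, or
of $|\ln w_n|$, over this segment. We denote the average along the column by
\[
\overline{X}=\limsup_{t\to\infty}\frac1t\sum_{i=0}^{t-1}X_i .
\]
Our one assumption is that for each $\beta>0$ there is a $C_\beta$ with
\begin{equation}\label{H}
\overline{e^{\beta M(m)}}\le e^{C_\beta m}\qquad(m\ge1).
\end{equation}
It holds for every array of uniformly bounded potentials with a minimum
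spacing. It also holds for Poisson arrays of such potentials.

\medskip\noindent
{\bf Result 1.} {\it In $(2+1)$ dimensions, an array satisfying (\ref{H})
binds the line if and only if}
\begin{equation}\label{crit}
F_{\rm av}\equiv\limsup_{m\to\infty}\frac1m\ln\overline{N(m)}>0 .
\end{equation}

For the proof we need weights $Y(i,j)$ which can be joined end to end. In
the continuum model, fix a disc $D$ far from $B$. Let $Y(i,j)$ be the total
weight of the lines which start from ${\bf x}$ at $s=i$ and end in $D$ at
$s=j$, minimized over ${\bf x}\in D$. In the point-defect model, let it be
the weight of going from a contact at $i$ to a contact at $j$, including
$w_j$ but not $w_i$. In both cases $Y(i,i+m)\le e^{M_i(m)}$, and
\begin{equation}\label{Y}
Y(i,k)\ge Y(i,j)Y(j,k),\qquad
Y(i,i+n)\ge Q(n)\equiv\frac{c}{(n+3)\ln^2(n+3)} .
\end{equation}
The last bound comes from lines which avoid the column. For point defects
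it follows from (\ref{Gb}). In the continuum it follows from a known
estimate \cite{gsc}: planar Brownian motion killed on $B$ has transition
density at least $c/(t\ln^2t)$ between points of $D$, for $t\ge2$.

Let $N^*_i(m)$ be the larger of $1$ and the supremum of the partition
function of $(i,i+m]$ over all states of the line at $s=i$. Appendix B
shows that $\overline{N^*(m)}$ and $\overline{Y(i,i+m)}$ both have the
growth rate $F_{\rm av}$.

Necessity of (\ref{crit}) is the usual annealed bound. Cut the line into
segments of length $m$, and average over the $m$ ways of placing the cuts.
This gives
\[
\ln N(t)\le\frac1m\sum_{i<t}\ln N_i^*(m)+M_0(m)+M_{t-m}(m).
\]
By (\ref{H}) the last term is $O(\ln t)$. Jensen's inequality then gives
$F\le m^{-1}\ln\overline{N^*(m)}$, and so $F\le F_{\rm av}$.

For sufficiency we let the line visit only selected segments. This is the
rare-stretch strategy of \cite{bg}, which was applied to ergodic disorder
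in \cite{berger}. Here we select segments by the value of their partition
function, and use only their density.

Suppose that $\overline{Y(i,i+m)}\ge e^{2\eta m}$ for some $\eta>0$ and
arbitrarily large $m$. For each integer $h$, let $\delta_h$ be the upper
density of those $i$ for which $e^h\le Y(i,i+m)<e^{h+1}$. The levels $h<0$
together contribute at most $1$ to the average. So do the levels $h>C_2m$,
because $\overline{Y^2}\le e^{C_2m}$. At most $C_2m+1$ levels remain.
Hence, for large $m$, one of them satisfies
\begin{equation}\label{level}
\delta_he^h\ge e^{\eta m},\qquad\text{and in particular}\qquad
\delta_h\ge e^{-C_2m}.
\end{equation}

For a sequence of lengths $t\to\infty$, the interval $[1,t-m]$ contains at
least $\delta_ht/2$ starting points of this level. Choosing them from left
to right, we obtain $n\ge\delta_ht/2m$ disjoint segments. The $n+1$
remaining gaps have total length at most $t$. Now $\ln Q$ is convex and
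decreasing, so however the segments are placed, (\ref{Y}) gives
\[
Y(1,t)\ge e^{hn}\,Q(2m/\delta_h)^{n+1}.
\]
By (\ref{level}), the factor gained per segment is
\begin{equation}\label{gain}
e^hQ(2m/\delta_h)\ge\frac{c\,\delta_he^h}{m^3}
\ge\frac{c\,e^{\eta m}}{m^3}.
\end{equation}
Fix $m$ so large that this exceeds $e$. Since $N(t)\ge c\,Y(1,t)$, we find
$F\ge\delta_h/2m>0$, which proves Result 1.

The dimension enters in (\ref{gain}). In the plane an excursion of length
$n$ costs $1/n$, up to logarithms. The cost of reaching a rare segment is
therefore the same factor $\delta_h$ with which that segment enters the
average.

\section{Random columnar potentials}

Suppose that the array is stationary and ergodic under the unit shift.
Averages along the column are then almost surely disorder averages. Thus,
under (\ref{H}), {\it almost every realization binds the line if
$\langle N(t)\rangle$ grows exponentially, and almost none does otherwise.}
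We now evaluate this condition in two cases.

\subsection{Correlated mixtures of point defects}

Let the attractive defects form a stationary renewal process of density
$\gamma>0$, with all other defects repulsive. The spacing law is arbitrary,
so the correlations need not be summable. Let $u(n)$ be the probability
that site $n$ is attractive, given that site $0$ is. The annealed problem
is solved as in \cite{ccp}. Iterating (\ref{resum}) and averaging term by
term gives
\[
\pi l^2\sum_n\langle\psi_n\rangle z^n
=\tilde G(z)+\frac{\gamma r\,\tilde G(z)^2}{1-r\sum_nG(n)u(n)z^n}.
\]
All the series have non-negative coefficients. The radius of convergence is
below $1$ exactly when the denominator vanishes in $(0,1)$. By (\ref{Npsi})
and Result 1, the quenched line is bound if and only if
\begin{equation}\label{renewal}
r\sum_{n\ge1}G(n)u(n)>1 .
\end{equation}

A two-state Markov chain with correlation coefficient $\theta$ between
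neighbouring sites is a special case, with
$u(n)=\gamma+(1-\gamma)\theta^n$. The sum in (\ref{renewal}) is then
$\gamma/S'+(1-\gamma)\tilde G(\theta)$. Clearing denominators, we find that
the line is bound if and only if
\begin{equation}\label{markov}
\frac{\gamma}{S'}-\frac{1-\gamma}{R'}>\ln(1-\theta).
\end{equation}

Take $\gamma=1/2$. At $\theta=-1$ the array alternates, and we recover
(\ref{nmline}). At $\theta=0$ the defects are independent, and the critical
line is $R'=S'$, in agreement with \cite{az}. As $\theta$ runs from $-1$ to
$1$, the critical lines sweep out the whole unbound phase of the
alternating array.

\subsection{Randomly placed potentials}

In the continuum model, let the $\tau_n$ be a Poisson process of rate
$\lambda$. Let the $v_n$ be independent, identically distributed and
uniformly bounded. Their strengths, shapes and transverse positions within
$B$ may all be random. Then
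\[
\langle N(t)\rangle=E\exp\Big[\lambda\int_0^tU({\bf y}(s))\,ds\Big],\qquad
U({\bf y})=\langle e^{-v({\bf y})}\rangle-1 .
\]
By the Feynman--Kac formula and Result 1, the quenched line is bound if and
only if $-\nu\nabla^2-\lambda U$ has a negative eigenvalue.

For a bounded, compactly supported $U\not\equiv0$ in the plane, such an
eigenvalue exists for every $\lambda>0$ exactly when $\int U\ge0$
\cite{simon}. So if $U\not\equiv0$, the array binds at every density if and
only if
\begin{equation}
\int d^2y\,\big[\langle e^{-v({\bf y})}\rangle-1\big]\ge0 .
\end{equation}
If each potential is constant on $B$, with random weight $w=e^{-v}$, the
line is bound exactly when $\langle w\rangle>1$, for every $a$ and
$\lambda$.

\section{Least binding arrays I}

Equation (\ref{markov}) suggests that alternation is the arrangement least
favourable to binding. We now prove statements of this kind for the
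continuum model in any dimension. The potentials are uniformly bounded, but
otherwise have any shape, sign and strength.

\medskip\noindent
{\bf Result 2.} {\it (i) Suppose that $\tau_n/n\to1$ and that
$n^{-1}\sum_{i\le n}v_i\to\hat v$ pointwise. Then $F$ is at least its value
for the periodic array $\tau_n=n$, $v_n=\hat v$.

(ii) Let $\tau_n=n$, and let each $v_n$ be one of two potentials $v^{(0)}$,
$v^{(1)}$. Suppose that $v^{(1)}$ has density $2/q$, where $q\ge3$ is an
integer. Then $F$ is at least its value for the periodic array in which the
spacings of the $v^{(1)}$ are alternately $\lfloor q/2\rfloor$ and
$\lceil q/2\rceil$. In particular ($q=4$), the alternating array minimizes
$F$ among all equal mixtures.}
\medskip

It is known that replacing a time-dependent potential by its time average
cannot raise the growth rate \cite{hsv}. That compares the array with a
constant energy column, whereas (i) gives the best possible bound at a
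given mean spacing. Rearrangements which increase the growth rate are
studied in \cite{bmn}.

Let $P_x=e^{x\nu\nabla^2}$. In both cases the partition function has the
form
\begin{equation}\label{chain}
N=\int d^dy\;\varrho\,W_1A^{x_1}W_2\cdots A^{x_{n-1}}W_nf .
\end{equation}
In case (i), $A=P_1$, $W_i=e^{-v_i}$, $f=1$, and the $x_i>0$ are the
spacings. In case (ii), $A=e^{-v^{(0)}/2}P_1e^{-v^{(0)}/2}$,
$W_i=e^{v^{(0)}-v^{(1)}}$ and $f=e^{-v^{(0)}/2}$. The $x_i$ are then the
integer spacings of the $v^{(1)}$, and the line ends at the $n$th of these
potentials. In both cases $\varrho$ is bounded below by a Gaussian. The
operator $A$ is positive definite on $L^2$, and $A^x$ has a positive
symmetric kernel for each allowed $x$.

For a probability density $p$ we introduce a symmetric form of the
Donsker--Varadhan functional \cite{dv},
\begin{equation}
J(x)=\inf_u\Big[\ln\big(\sqrt p\,e^u,A^x\sqrt p\,e^u\big)-2\int p\,u\Big].
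\end{equation}
Here $(\cdot,\cdot)$ is the $L^2$ scalar product, and $u$ runs over bounded
real functions. We need three properties of $J$.

\medskip\noindent{\bf Propagation.} Let $f$ be any function lying between
two positive constants. Choose $e^{2u}=f/A^xf$ and put $\phi=\sqrt p\,e^u$.
The inequality
\[
2\phi({\bf y})\phi({\bf y}')\le
\phi({\bf y})^2\frac{f({\bf y}')}{f({\bf y})}
+\phi({\bf y}')^2\frac{f({\bf y})}{f({\bf y}')}
\]
gives $(\phi,A^x\phi)\le\int p=1$. Hence
$\int p\ln A^xf\ge\int p\ln f+J(x)$. We apply this at each step of
(\ref{chain}), and Jensen's inequality to the final integral, to obtain
\begin{equation}\label{lower}
\ln N\ge\sum_{i\le n}\int p\ln W_i+\sum_{i<n}J(x_i)
+\int p\ln\frac{\varrho f}{p} .
\end{equation}
The last term is independent of $n$. It is greater than $-\infty$ if $p$ is
bounded and has a finite second moment.

\medskip\noindent{\bf Convexity.} Take allowed spacings $x_0,x_1$ and
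bounded functions $u_0,u_1$. For $0\le{\rm Re}\,z\le1$ put
\[
x_z=(1-z)x_0+zx_1,\qquad\phi_z=\sqrt p\,e^{(1-z)u_0+zu_1}.
\]
The vector $A^{x_z/2}\phi_z$ is bounded and analytic in $z$. On the line
${\rm Re}\,z=j$, where $j=0,1$, we have
\[
\|A^{x_z/2}\phi_z\|^2=(\phi_z,A^{x_j}\phi_z)\le(\phi_j,A^{x_j}\phi_j).
\]
The equality holds because imaginary powers of $A$ are unitary. The
inequality holds because the kernel is positive and $|\phi_z|=\phi_j$. By
Hadamard's three-lines theorem, for real $z$,
\[
(\phi_z,A^{x_z}\phi_z)\le
(\phi_0,A^{x_0}\phi_0)^{1-z}(\phi_1,A^{x_1}\phi_1)^{z}.
\]
Taking logarithms and minimizing over $u_0,u_1$ shows that $J$ is convex.

\medskip\noindent{\bf Evaluation.} Suppose that $\phi>0$ satisfies
$\phi\cdot A^x\phi=p$ pointwise, and that $\ln(p/\phi^2)$ is integrable
against $p$. Then $\phi({\bf y})A^x({\bf y},{\bf y}')\phi({\bf y}')$ is a
probability density with both marginals equal to $p$. Jensen's inequality
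for this density gives
\begin{equation}\label{eval}
J(x)\ge\int p\ln(p/\phi^2).
\end{equation}

\medskip
We now choose $p$ from the periodic array. Let $x,x'$ be its two spacings
and $W$ its multiplier. In case (i) these are $x=x'=1$ and
$W=e^{-\hat v}$. Let $F_0$ be its growth rate. If $F_0=0$ there is nothing
to prove, so suppose $F_0>0$. Put
\[
T=W^{1/2}A^xW^{1/2},\qquad T'=W^{1/2}A^{x'}W^{1/2},
\]
and let $\zeta^2$ be the spectral radius of $T'T$ on $L^2$. The region
$|{\bf x}|>t^2$ contributes $o(1)$ to $N(t)$, so
$N(t)\le Ct^d\|Z(\cdot,t)\|+o(1)$. It follows that
$\zeta^2\ge e^{(x+x')F_0}>1$.

The operator $\Delta=T'T-P_{x+x'}$ is a finite sum of products, each
containing a compactly supported multiplier and a heat kernel. It is thus
compact, and the essential spectral radius of $T'T$ is $1$. A
positivity-preserving operator whose spectral radius exceeds its essential
spectral radius has a non-negative eigenfunction at the spectral radius
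\cite{nuss}. So there are $\chi,\chi'\in L^2$ with
\[
T\chi=\zeta\chi',\qquad T'\chi'=\zeta\chi .
\]
These equations show that both are bounded and strictly positive. The
function $\Delta\chi$ has Gaussian tails, so
$\chi=\sum_{k\ge0}\zeta^{-2k-2}P_{k(x+x')}\Delta\chi$ has a finite second
moment.

Normalize so that $p=\chi\chi'$ is a probability density. Then
(\ref{eval}) applies at $x$ with $\phi=(W/\zeta)^{1/2}\chi$, and at $x'$
with $\phi=(W/\zeta)^{1/2}\chi'$. The logarithms are integrable because
$\chi\chi'|\ln(\chi/\chi')|\le\chi^2+\chi'^2$. When the two bounds are
added, the terms in $\ln(\chi/\chi')$ cancel, leaving
\[
\tfrac12[J(x)+J(x')]+\int p\ln W\ge\ln\zeta .
\]

Either $x=x'$ is an interior point of the set of allowed spacings, or $x$
and $x'$ are consecutive integers. By convexity there is an affine function
which equals $J$ at $x$ and $x'$, and lies below $J$ at every allowed
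spacing. The mean of the $x_i$ tends to $(x+x')/2$, and the mean of
$\int p\ln W_i$ tends to $\int p\ln W$. Equation (\ref{lower}) therefore
gives $\ln N\ge n\ln\zeta-o(n)$. Hence $F\ge2\ln\zeta/(x+x')\ge F_0$, which
proves Result 2.

\section{Least binding arrays II}

We return to two species of point defect in $(2+1)$ dimensions, and allow
any density $0<\gamma<1$ of attractive defects. We assume only that
$t_i/i\to1/\gamma$. Extend $G$ to real arguments by linear interpolation,
and define
\begin{equation}
\Lambda=r\sum_{m\ge1}G(m/\gamma).
\end{equation}
The {\it balanced} array is $t_i=\lfloor i/\gamma\rfloor$. It is familiar
as the ground state of a lattice gas with convex pair repulsion
\cite{hub}, although here $\ln N$ contains interactions of every order.

\medskip\noindent
{\bf Result 3.} {\it (i) Let $1/\gamma$ be an integer. If $\Lambda>1$,
every array of density $\gamma$ binds the line. If $\Lambda\le1$, the
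balanced array does not.

(ii) There are absolute constants $C$ and $r_0$ such that the following
holds for all $\gamma$ and all $r\le r_0$. If $\Lambda>1+Cr^2\ln^2r$, every
array of density $\gamma$ binds the line. If $\Lambda<1-Cr^2$, the balanced
array does not.}
\medskip

For $\gamma=1/2$, part (i) says that every equal mixture binds if and only
if $1/S'-1/R'>2\ln2$. At fixed weights $r=O(a^2/l^2)$, so the restriction
in (ii) is the regime $a\ll l$.

Put $T(i,j)=rG(t_j-t_i)$ for $i<j$. By (\ref{resum}), $\psi$ is a sum over
increasing chains of indices, weighted by products of $T$.

\subsection{Arbitrary arrays}

We first give a general sufficient condition. Let $\Omega(i,i+m)>0$ be step
weights, defined for $m>M$, with $|\ln\Omega(i,i+m)|=O(\ln i)$ at fixed
$m$. Suppose that
\begin{equation}\label{omega}
\liminf_{n\to\infty}\frac1n\sum_{i<n}\ln\Omega(i,i+m)\ge\omega_m,\qquad
\sum_{m>M}e^{\omega_m}>1 .
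\end{equation}
Then the sum over chains of products of $\Omega$ grows exponentially.

To see this, choose $m_0\ge M+2$ with
$\Sigma=\sum_{M<m\le m_0}e^{\omega_m}>1$. Run a walk from index $1$ with
step law $P(m)=e^{\omega_m}/\Sigma$, and stop it when it reaches or passes
$n$. By Jensen's inequality, the logarithm of the total weight of these
chains is at least
\[
\sum_{i<n}h_i\sum_mP(m)\ln\frac{\Omega(i,i+m)}{P(m)},
\]
where $h_i$ is the probability of visiting $i$. The step law is aperiodic
and has finite support, so $h_i$ converges exponentially fast to some
$h>0$. The sum is therefore at least $nh\ln\Sigma-o(n)$, as claimed.

Take first $\Omega=T$ and $M=0$. Let $\hat G$ be obtained by interpolating
$\ln G$ linearly. The mean of $t_{i+m}-t_i$ tends to $m/\gamma$, and
$\ln\hat G$ is convex. We may thus take
$e^{\omega_m}=r\hat G(m/\gamma)$. (Convexity in the spacings was used for
purely attractive defects in \cite{jrv}.) If $1/\gamma$ is an integer these
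terms sum to $\Lambda$. The balanced array is then periodic, and by
(\ref{renewal}) it binds only if $\Lambda>1$. This proves (i).

For (ii) the short steps must be treated more accurately. Let
$M=\lceil1/r\rceil$. We use compound steps, each consisting of one jump of
more than $M$ indices, followed optionally by one jump of at most $M$
indices. A chain can be divided into such steps in at most one way, so no
chain is counted twice. For $M<j-i\le2M$ we keep only the single jump, and
set $\Omega=T$. For $j-i>2M$, since $G$ is decreasing, the compound step
has weight at least
\[
\Omega(i,j)=T(i,j)(1+X_j),\qquad X_j=\sum_{k=1}^MT(j-k,j).
\]

Write $\Lambda_M=r\sum_{k\le M}G(k/\gamma)$ and $\epsilon=r|\ln r|$. By
(\ref{Gb}), $X_j$ and $\Lambda_{2M}$ are at most $C\epsilon$. Convexity of
$G$ shows that the limiting mean of $X_j$ is at least $\Lambda_M$. That of
$\ln(1+X_j)$ is therefore at least $\Lambda_M(1-C\epsilon)$. The last bound
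in (\ref{Gb}) also gives
\[
r\sum_{m>M}\big[G(m/\gamma)-\hat G(m/\gamma)\big]\le Cr/M\le Cr^2 .
\]
Consequently, for $\Lambda\ge1$,
\begin{align*}
\sum_{m>M}e^{\omega_m}
&\ge r\sum_{m>M}\hat G(m/\gamma)
+\Lambda_M(1-C\epsilon)\,r\sum_{m>2M}\hat G(m/\gamma)\\
&\ge\Lambda-\Lambda_M-Cr^2+\Lambda_M(1-C\epsilon)^2
\ \ge\ \Lambda-C\epsilon^2 .
\end{align*}
By (\ref{omega}), this proves the first half of (ii).

\subsection{The balanced array}

Put $e_i=t_i-i/\gamma\in(-1,0]$. The difference $t_{i+m}-t_i$ takes only
the integer values adjacent to $m/\gamma$, and $G$ is linear between them.
So, exactly,
\[
T(i,i+m)=rG(m/\gamma)-c_m(e_{i+m}-e_i),\qquad0\le c_m\le Cr/m^2 .
\]
Write the row sums as $s_i=\sum_mT(i,i+m)=\Lambda+\xi_i$. The differences
of $e_i$ telescope, giving
\[
|\xi_{i+1}+\dots+\xi_{i+n}|\le\sum_mc_m\min(m,n)
\le Cr\sum_{k\le n}\frac1k .
\]
In particular $|\xi_i|\le Cr$. Since $T(i,i+m)$ decreases with $m$,
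summation by parts yields
\[
\Big|\sum_mT(i,i+m)\,\xi_{i+m}\Big|
\le Cr\sum_m\frac{T(i,i+m)}m\le Cr^2 .
\]
Thus $\sum_jT(i,j)s_j\le\Lambda s_i+Cr^2$.

If $\Lambda\le3/4$, all row sums are below $1$ for small $r$. If
$3/4<\Lambda<1-2Cr^2$, then $1/2\le s_i\le2$ and $Ts\le s$. In either case
every power of $T$ has row sums at most $4$. Hence $\psi_n$ grows at most
polynomially, and Result 3 is proved.

\subsection{The universal critical line}

It remains to make $\Lambda$ explicit. By the definition of linear
interpolation, $\Lambda=r\sum_nG(n)u(n)$, where
\[
u(n)=\sum_{m\in\mathbb Z}\big(1-|n-m/\gamma|\big)_+
=\gamma\sum_{k\in\mathbb Z}
\Big(\frac{\sin\pi k\gamma}{\pi k\gamma}\Big)^2e^{2\pi ik\gamma n}.
\]
The second form is Poisson summation. All sums converge absolutely, so
\[
\Lambda=\frac{\gamma r}{S'}+\gamma r\sum_{k\ne0}
\Big(\frac{\sin\pi k\gamma}{\pi k\gamma}\Big)^2
\,{\rm Re}\,\tilde G(e^{2\pi ik\gamma}).
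\]
On the unit circle ${\rm Re}\ln(1-z)\le\ln2$, which gives
$|\tilde G(z)+\ln(1-z)|\le2S'|\ln(1-z)|^2$. At fixed $\gamma$ we obtain
$\Lambda=\gamma r/S'-(1-\gamma)rL(\gamma)+O(r^2)$, with
\begin{equation}
L(\gamma)=\frac{2}{\gamma(1-\gamma)}\sum_{k\ge1}
\frac{\sin^2\pi k\gamma}{\pi^2k^2}\,\ln|2\sin\pi k\gamma| .
\end{equation}
Terms in which the sine vanishes are zero. The region in which every array
of density $\gamma$ binds is therefore bounded by
\begin{equation}\label{universal}
\frac{\gamma R'}{(1-\gamma)S'}=1+(R'+S')\,L(\gamma)+O(r^2\ln^2r).
\end{equation}
The leading term is the critical line of the independent mixture. The
second term is the largest shift towards unbinding that any ordering can
produce. Since $L(1/2)=\ln2$, equation (\ref{universal}) agrees with
(\ref{nmline}).

\section{Conclusions}

In section III we showed that binding in $(2+1)$ dimensions is decided by
the partition function averaged along the column, for any array obeying the
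moment bound (\ref{H}). In section IV this reduced the quenched problems
raised in \cite{nm} to annealed ones. We solved these for renewal and
Markov mixtures of point defects, and for randomly placed potentials of
finite range.

In sections V and VI we compared arrays of the same composition. Equal
spacing and alternation minimize the binding free energy in any dimension.
For point defects, the line (\ref{nmline}) is the extreme member of the
family (\ref{markov}), and no equal mixture is unbound beyond it. Equation
(\ref{universal}) extends this boundary to all compositions.

Two questions remain. We have located the transition for a general array,
but have not determined how $F$ vanishes there. Also, at a general density
we have shown that the balanced array of point defects is least binding
only to within the error in (\ref{universal}). It would be interesting to
know whether this holds exactly.

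\appendix

\section{}

Here we prove the properties of $G$ stated in section II. The function
$\tilde G$ has a cut along $z\ge1$ and a simple pole at
$z_p=1-e^{1/S'}$. Deforming the Cauchy contour around these, as in
\cite{nm}, gives $G(n)=I_n+\varepsilon_n$, where
\[
I_n=\int_0^\infty\frac{dx}{(1+x)^{n+1}H(x)},\qquad
H(x)=(\pi S')^2+(1-S'\ln x)^2,\qquad
\varepsilon_n=\frac{1-z_p}{S'^2z_p^{\,n+1}} .
\]
For any $\eta>0$ we can choose $b_0<1$ so that
$|\varepsilon_n|\le\eta e^{-n}$ for all $n\ge1$ and $S'\le b_0$. Since
$G(1)=1$, we then have $I_1\le2$.

For $x\le1$ we have $H\ge1$, while the range $x\ge1$ contributes at most
$2^{1-n}I_1$ to $I_n$. Hence $I_n\le C/n$ and $I_n-I_{n+1}\le C/n^2$.

On $1/n\le x\le4/n$ we have $H\le C\ln^2(n+1)$ and $(1+x)^{-n-2}\ge c$.
Restricting the integrals to this range gives
\[
I_n\ge\frac{c}{n\ln^2(n+1)},\qquad
I_n-I_{n+1}\ge\frac{c}{n^2\ln^2(n+1)},
\]
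and, for $n\ge2$,
\[
I_{n-1}I_{n+1}-I_n^2
=\frac12\iint\frac{(x-x')^2\,dx\,dx'}{[(1+x)(1+x')]^{n+2}H(x)H(x')}
\ge\frac{c}{n^4\ln^4(n+1)} .
\]
All these constants are absolute. For small enough $\eta$ the same bounds
therefore hold for $G$. Thus $G$ is positive, decreasing and log-convex.
Letting $z\uparrow1$ in (\ref{resum}) gives $\sum G=1/S'$, which completes
(\ref{Gb}).

\section{}

Here we compare the three partition functions of section III. We extend the
array by zero to $s\le0$, and put $\mu=\max_{i-1\le j\le i+m}M_j(1)$. We
claim that
\begin{equation}\label{compare}
c\,e^{-\mu}\,Y(i+1,i+m)\le N_i(m)\le N_i^*(m)
\le Cm^6e^{C\mu}\,Y(i-1,i+m+1).
\end{equation}
The first inequality follows by requiring the line to be in $D$, or to make
a contact, at $s=i+1$. The second is immediate.

For the third, consider the continuum model. Let $[j,j+1]$ and $[k,k+1]$ be
the first and last unit intervals of $[i,i+m]$ during which the line meets
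$B$. Lines which never meet $B$, or which have $k<j+2$, contribute at most
$e^{C\mu}$ in total. For the others we discard the potentials outside
$(j+2,k]$, at the cost of a factor $e^{C\mu}$.

By the strong Markov property, the density of ${\bf y}(j+2)$ for a free
line which meets $B$ during $[j,j+1]$ is at most
\[
\sup_{{\bf z}\in B,\ 1\le s\le2}g({\bf y}-{\bf z},s)
\le C\inf_{{\bf x}\in D}g({\bf y}-{\bf x},3).
\]
Likewise, a free line which meets $B$ during $[k,k+1]$ lies in $D$ at
$s=k+2$ with conditional probability at least $c$. Given ${\bf y}(k)$, the
probability of the meeting is thus at most $C$ times the probability that
${\bf y}(k+2)\in D$.

Restoring the potentials in $(j-1,j+2]$ and $(k,k+2]$ costs another factor
$e^{C\mu}$. The pair $(j,k)$ therefore contributes at most
$Ce^{C\mu}Y(j-1,k+2)$. For point defects we instead take $j$ and $k$ to be
the first and last contacts, and the contribution is at most
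$e^\mu Y(j,k)$.

There are at most $m^2$ pairs. By (\ref{Y}), each of these values of $Y$,
and also the number $1$, is at most
\[
Q(m+2)^{-2}\,Y(i-1,i+m+1)\le Cm^4\,Y(i-1,i+m+1).
\]
This proves (\ref{compare}).

Finally we average over $i$. Fix $\epsilon>0$. Where $\mu\le\epsilon m$,
the prefactors in (\ref{compare}) change the growth rates by at most
$C\epsilon$. By (\ref{H}), the remaining $i$ have upper density at most
$(m+2)e^{C_\beta-\beta\epsilon m}$, for every $\beta$. Each term of
(\ref{compare}) is at most $Cm^6e^{CM_{i-1}(m+2)}$. By the Cauchy--Schwarz
inequality and (\ref{H}), these $i$ contribute at most
\[
e^{Cm}\big[(m+2)e^{C_\beta-\beta\epsilon m}\big]^{1/2},
\]
with $C$ independent of $\beta$. For large $\beta$ this is exponentially
small in $m$, whereas $\overline{Y(i,i+m)}\ge Q(m)$. Letting
$\epsilon\to0$ shows that $\overline{N(m)}$, $\overline{N^*(m)}$ and
$\overline{Y(i,i+m)}$ have the same growth rate.

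\end{document}
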